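\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bM}{\mathbf M}
\newcommand{\bg}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\spl}{sp}
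\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the Surjectivity Part of the Elliptic Zagier Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over a number field and let $n\geq1$. The elliptic Zagier conjecture expresses $L(\Sym^nE,n+1)$ as a determinant of Kronecker--Eisenstein series, evaluated at divisors which satisfy certain conditions. We prove that the divisors with real coefficients satisfying these conditions realize every possible value of the regulator. We deduce the surjectivity part of the conjecture, for divisors with rational coefficients, from the expected upper bounds on ranks in lower weights. Thus, for all symmetric powers, the rationality part of the conjecture implies the whole of it.
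\end{abstract}

\section{Introduction}
\subsection{Summary}

Let $\Gamma\subset\C$ be a lattice of covolume $\pi A$. For $a,b\geq1$ the Kronecker--Eisenstein series on $\C/\Gamma$ is the Fourier series
$$\cK_{a,b}(z)=\sum_{\gamma\in\Gamma\setminus0}\frac{\exp\big((z\bar\gamma-\bar z\gamma)/A\big)}{\gamma^a\bar\gamma^b}.$$
It is real analytic away from $0$. We call $a+b-2$ its \emph{weight}. The series of weight $0$ is the Green function, and those of weight $1$ give Bloch's elliptic dilogarithm \cite{Bl}. The remaining ones give the higher elliptic polylogarithms \cite{Z1}.

Goncharov and Levin \cite{GL} used the functional equations of the elliptic dilogarithm to define an elliptic Bloch group. With its help they expressed $L(E,2)$, for $E$ over $\Q$, as a value of this function. Bolbachan \cite{Bo} proved that functions of degree $3$ suffice for Bloch's relations in this group. The formula for $L(E,2)$ is the first case of a conjecture about all symmetric powers, formulated by Goncharov \cite{Go} and Wildeshaus \cite{Wi}; see also \cite{ZG}. We state it in explicit form.

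Let $E$ be an elliptic curve over a number field $F$, with a fixed invariant differential. Put $E_\Q=E(\bar F)\otimes\Q$, and write $P^j\in\Sym^jE_\Q$ for the $j$-th power of a point. Let $h_v$ be the N\'eron local height at a place $v$ of $\bar F$, normalized as in \cite[Chapter VI]{Si}. If $E$ has potentially multiplicative reduction at $v$, the Tate uniformization gives a map $\comp_v(P)=\log|z(P)|_v/\log|q|_v\in\Q/\Z$. Let $\mathbf B_j$ be the periodic Bernoulli functions.

\begin{definition}\label{def:A}
Let $n\geq1$. The space $\cA_n(E/F,\R)$ consists of the $\Gal(\bar F/F)$-invariant divisors $\sum n_P[P]\in\R[E(\bar F)\setminus0]$ such that
\begin{enumerate}
\item $\sum n_P\otimes P^{n+2}=0$;
\item $\sum n_Ph_v(P)\otimes P^n=0$ for every place $v$ of $\bar F$;
\item $\sum n_P\cK_{a,b}(\sigma P)\otimes P^{n-j}=0$ for every $\sigma\colon\bar F\to\C$ and every series of weight $j$, $1\leq j<n$;
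\item $\sum n_P\mathbf B_{j+2}(\comp_vP)\otimes P^{n-j}=0$ for $1\leq j\leq n$ and every place $v$ of potentially multiplicative reduction.
\end{enumerate}
The tensor products are taken over $\Q$. The divisors with rational coefficients in this space form the group $\cA_n(E/F,\Q)$.
\end{definition}

The \emph{regulator} $r_n$ sends such a divisor to the numbers $c_{\sigma,a,b}=\sum n_P\cK_{a,b}(\sigma P)$, where $\sigma\colon F\to\C$ and $a+b=n+2$. It takes values in the real vector space
$$\cH_n(E/F)=\{(c_{\sigma,a,b}) : c_{\bar\sigma,a,b}=\overline{c_{\sigma,a,b}}=(-1)^nc_{\sigma,b,a}\}.$$
This is the real Deligne cohomology of $\Sym^nh^1(E)(n+1)$. Each complex place contributes $n+1$ to its dimension, and each real place contributes $\lfloor n/2\rfloor+1$. The elliptic Zagier conjecture has two parts.
\begin{itemize}
\item[$(R_n)$] \emph{Rationality.} The group $r_n(\cA_n(E/F,\Q))$ lies in a $\Q$-structure of $\cH_n(E/F)$ whose covolume is $L(\Sym^nE/F,n+1)$, up to the period factor prescribed by Beilinson's conjecture \cite{Be}.
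\item[$(S_n)$] \emph{Surjectivity.} The group $r_n(\cA_n(E/F,\Q))$ spans $\cH_n(E/F)$.
\end{itemize}
Together they express the $L$-value as a non-zero determinant of Kronecker--Eisenstein series.

The two parts are of different nature. The first is explained in \cite{Go,Wi} by the conjectural formalism of mixed motives together with Beilinson's conjectures. That formalism does not supply the second, which says that elliptic polylogarithms alone give enough extensions of motives. The existing results in the direction of $(S_n)$ use modularity or complex multiplication. For $n=1$ they concern curves over $\Q$ \cite{GL} and their abelian base changes \cite{Br}. For curves with complex multiplication one uses torsion points \cite{Bl,De}. For $n=2$ there are the computations of \cite{MS}. We know of no general result for $n\geq2$ without complex multiplication. In the parallel theory of Dedekind zeta values, including the recent work \cite{KRS}, the required elements come from the cohomology of arithmetic groups, which has no known counterpart here.

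We prove that the second part follows from the first.

\begin{theorem}\label{thm:rational}
Let $E$ be an elliptic curve over a number field $F$ and let $n\geq1$. Suppose that
\begin{equation}\label{eq:rank}
\dim_\Q r_j(\cA_j(E/F',\Q))\leq\dim_\R\cH_j(E/F')
\end{equation}
for $1\leq j<n$ and all finite extensions $F'/F$. Then $(S_n)$ holds for $E/F$. It suffices to use points of degree at most $2^{4n+14}$ over $F$.

In particular, if $(R_1),\dots,(R_n)$ hold for $E$ over all finite extensions of $F$, then the determinant formula for $L(\Sym^nE/F,n+1)$ holds.
\end{theorem}

We do not prove $(R_n)$. The hypothesis \eqref{eq:rank} is empty for $n=1$. For larger $n$ its only role is to make condition 3 of Definition \ref{def:A} a system of equations over $\Q$. The existence of solutions is unconditional, and this is our main result.

\begin{theorem}\label{thm:main}
For every elliptic curve $E$ over a number field $F$ and every $n\geq1$, the regulator
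$$r_n\colon\cA_n(E/F,\R)\to\cH_n(E/F)$$
is surjective. It remains surjective on the divisors supported on points of degree at most $2^{4n+14}$ over $F$.
\end{theorem}

\subsection{The Plan of Proofs}

Section \ref{sec:deduction} passes from real to rational coefficients. The rest of the paper proves Theorem \ref{thm:main}.

We use points of the form $\pm x_1\pm\dots\pm x_m-Q$. Here the $x_i$ are quadratic points which vary independently, and $Q$ is a zero of one fixed function $s$. A power of such a point of degree at most $n+2$ is a sum of terms involving at most $n+2$ of the $x_i$. If the values $s(x_1+\dots+x_m)$ have only small prime factors, Definition \ref{def:A} therefore imposes far fewer conditions than there are points. For a given $s$ we cannot produce such values, so we choose $s$ at random, of height much larger than that of the $x_i$.

Counting does not show that the regulator is non-zero. For this we need to know that the prime factors are equidistributed. The precise statement is Proposition \ref{prop:equi}. In Section \ref{sec:reduction} we show that it implies Theorem \ref{thm:main}. The main obstacle to its proof is the class group of the field $F(x_1,\dots,x_m)$, whose discriminant is much larger than the primes we may use. We treat this in Section \ref{sec:characters} and prove the proposition in Section \ref{sec:equi}.

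Several ideas come from elsewhere. Zagier \cite{Z2} used numbers with small prime factors to find elements of the classical Bloch groups. Averaging over polynomials, to obtain statements inaccessible for a single polynomial, is the approach of \cite{BST}, among others. Section \ref{sec:characters} adapts the large sieve of Duke and Kowalski \cite{DK} and Linnik's device of raising a sum over primes to a high power.

\section{The Deduction of Theorem \ref{thm:rational} from Theorem \ref{thm:main}}\label{sec:deduction}

Call a subspace of $\R[E(\bar F)\setminus0]$ \emph{rational} if it is spanned by divisors with rational coefficients. Intersections of rational subspaces are rational. Let $\cA_j$ be the union of the spaces $\cA_j(E/F',\R)$ over all finite extensions $F'/F$, and let $\mathcal N_j\subset\cA_j$ be the union of the kernels of $r_j$. Let $\mathcal N_0$ be the space of divisors with $\sum n_P\otimes P^2=0$ and $\sum n_Ph_v(P)=0$ for all $v$.

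By \cite[Sections 1.4 and 2.3]{GL}, there is a linear map $\theta$ from the rational divisors $\xi$ with $\sum n_PP^2=0$ to $\bar F^\times\otimes\Q$ such that $\sum n_Ph_v(P)=\log|\theta(\xi)|_v$ for all $v$. By Dirichlet's unit theorem, the maps $\log|\cdot|_v$ separate the elements of $\bar F^\times\otimes\R$. Hence $\mathcal N_0=\ker\theta\otimes\R$ is rational.

For a linear form $\varphi\colon E_\Q\to\Q$ put $\partial_\varphi\xi=\sum n_P\varphi(P)[P]$. A symmetric tensor of positive degree vanishes if and only if all its contractions vanish. So $\xi\in\cA_j$ if and only if $\partial_\varphi\xi\in\mathcal N_{j-1}$ for all $\varphi$ and $\sum n_P\mathbf B_{j+2}(\comp_vP)=0$ for all relevant $v$. Consequently, if $\mathcal N_{j-1}$ is rational, then so are $\cA_j$ and all the spaces $\cA_j(E/F',\R)$.

Suppose that these spaces are rational and that $j<n$. By Theorem \ref{thm:main}, the group $r_j(\cA_j(E/F',\Q))$ spans $\cH_j(E/F')$. By \eqref{eq:rank}, a $\Q$-basis of this group is then linearly independent over $\R$. Hence the kernel of $r_j$ is rational, and so is $\mathcal N_j$.

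By induction, $\cA_n(E/F,\R)$ is rational. So is its subspace of divisors supported on points of degree at most $2^{4n+14}$. One more application of Theorem \ref{thm:main} finishes the proof. \qed

\section{The Choice of Points}\label{sec:points}

For a finite extension $F'/F$, summation over conjugates maps $\cA_n(E/F',\R)$ to $\cA_n(E/F,\R)$. On regulators it induces the trace $\cH_n(E/F')\to\cH_n(E/F)$, which is surjective. So, at the cost of a factor $2$ in the degrees of points, we assume that $F$ is totally imaginary. We identify $F_v$ with $\C$ for each infinite place $v$.

From now on $v$ is a place of $F$, and $|\cdot|_v$ is the module of $F_v$, extended to $\bar F_v$. The function $h_v$ on $E(\bar F_v)\setminus0$ is normalized accordingly. For a finite Galois-stable set $T$ of non-zero points, N\'eron's formula for the canonical height $\hat h$ reads
\begin{equation}\label{eq:neron}
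\sum_v\sum_{P\in T}h_v(P)=[F:\Q]\sum_{P\in T}\hat h(P).
\end{equation}

Write $E$ as $Y^2=f(X)$ with $f\in O_F[X]$ monic. A prime is \emph{good} if it does not divide $2\operatorname{disc}f$. At a good prime $h_v(P)=\frac12\max(0,\log|X(P)|_v)$. Put
$$k=n+2,\qquad m=2k+1,\qquad D=3\cdot2^{m+1}.$$
Let $V=H^0(E,\mathcal O(D[0]))$, and let $\Lambda\subset V$ be the $O_F$-lattice spanned by the monomials $X^i$ and $X^iY$ in $V$. Modulo a good prime we regard elements of $\Lambda$ as sections of $\mathcal O(D[0])$. The letters $\eps,\eta$ denote elements of $\{\pm1\}^m$. A function on a product of $m$ sets has \emph{order} $\leq j$ if it is a sum of functions each depending on at most $j$ coordinates.

\subsection{The fixed data}

For each infinite $v$ and each $0\leq j\leq n$, choose a basis of real-valued functions for the complex span of the series of weight $j$ on $E(F_v)$. Let $\mathcal B_v$ be the union of these bases.

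\begin{lemma}\label{lem:arch}
Let $v$ be infinite. There are an odd integer $N_v$, points $o_{1,v},\dots,o_{m,v}\in E(F_v)$, and a function $s_v\in V\otimes_FF_v$ with $D$ distinct zeros, such that the following holds for all $g_1,\dots,g_m\in E[N_v]$.

The points $o_{i,v}+g_i$ are not $2$-torsion and their signed sums are non-zero. The points $P_{\eps,Q}=\sum\eps_i(o_{i,v}+g_i)-Q$, where $s_v(Q)=0$, lie outside $E[N_v]$. The constant $1$ and the functions
\begin{equation}\label{eq:sym}
g'\mapsto\cK(P_{\eps,Q}+g')+\cK(P_{\eps,Q}-g'),
\end{equation}
indexed by $\eps$, $Q$ and $\cK\in\mathcal B_v$, are linearly independent on $E[N_v]$.
\end{lemma}

\begin{proof}
The constant $1$ and the translates of the series $\cK_{a,b}$ by distinct points are linearly independent on $E(\C)$. Indeed, multiply the Fourier coefficients of a relation by a large power of $\gamma\bar\gamma$. We obtain a vanishing combination of distinct characters of $\Gamma$ with polynomial coefficients, and such a combination is trivial.

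The points $o_{i,v}$ and the zeros $Q$, subject to $\sum Q=0$, are parametrized by an abelian variety. Take a very general point of it, and take all $g_i=0$. Then the points $\pm P_{\eps,Q}$ are distinct and of infinite order. Each $\cK$ is even or odd, so $1$ and the functions \eqref{eq:sym} are independent on $E(\C)$. Torsion points of odd order are dense, so they are independent on $E[N_v]$ for some odd $N_v$.

Fix this $N_v$. A minor which certifies independence is real analytic on the complement of a divisor in the abelian variety. Hence it is non-zero on a dense open set. Intersect the translates of this set by $E[N_v]^m$. The remaining requirements also hold on a dense open set.
\end{proof}

Put $G=\prod_{v\mid\infty}E(F_v)[N_v]$.

Next fix a good prime $\fl$ of large norm, and points $o_{i,\fl}\in E(F_\fl)$ whose $2^m$ signed sums have distinct reductions. These reductions are then non-zero, and no $o_{i,\fl}$ reduces to a $2$-torsion point. By Riemann--Roch we can choose $s_\fl\in\Lambda\otimes O_\fl$ vanishing at $\sum o_{i,\fl}$, whose reduction has a simple zero at this sum and no zero at the other signed sums. Put $\lambda=\log N\fl$. The conditions at $\fl$ will follow from those at the other places, by \eqref{eq:neron}.

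\subsection{The variable data}

We use a large number $y_0$, a small number $\rho>0$, and a number $y$ which is large in terms of both. Put $B=y^{10}$ and $\cL=\log y$. Let $S$ be the set of primes other than $\fl$ of norm at most $y_0$. We assume that it contains all primes which are not good. Let $\Sigma$ consist of $S$, $\fl$ and the infinite places. Put
$$\cP=\{\fp : y<N\fp\leq yN\fl\},\qquad Z=\sum_{\fp\in\cP}\frac1{N\fp}\asymp\cL^{-1},\qquad p(\fp)=\frac1{ZN\fp}.$$

For $v\in S$ choose points $o_{i,v}\in E(F_v)$ which are not $2$-torsion and have non-zero signed sums. Write $X(o_{i,v})=\alpha_{i,v}/\beta_{i,v}$ with $\alpha_{i,v},\beta_{i,v}\in O_v$. Choose $s_v\in\Lambda\otimes O_v$ with a pole of order $D$ and with no zero at the signed sums. Let $W$ be a sufficiently divisible ideal supported on $S$.

For $1\leq i\leq m$ we define a finite probability space $\Omega_i$. An element $t_i$ is obtained in three steps.
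\begin{enumerate}
\item Choose a \emph{type} $g_i\in G$ uniformly.
\item Choose $(\alpha_i,\beta_i)\in O_F^2$ uniformly, subject to the following conditions. At each infinite $v$, the numbers $\alpha_i/B$ and $\beta_i/B$ are within $\rho$ of $X(o_{i,v}+g_{i,v})$ and $1$. At $v\in S$, the pair is congruent to $(\alpha_{i,v},\beta_{i,v})$ modulo $W$. It is congruent to $(X(o_{i,\fl}),1)$ modulo $\fl$.

Put $\gamma_i^2=\beta_i^4f(\alpha_i/\beta_i)$ and $x_i=(\alpha_i/\beta_i,\gamma_i/\beta_i^2)$. For $v\in\Sigma$ the points $\pm x_i$ are rational over $F_v$. Let $x_{i,v}$ be the one close to $o_{i,v}$, or to $o_{i,v}+g_{i,v}$ if $v$ is infinite.
\item Say that $t_i$ \emph{splits} at $\fp\in\cP$ if $\gamma_i^2$ is a non-zero square modulo $\fp$. For each such $\fp$, choose $x_{i,\fp}\in E(F_\fp)$ among the two points $\pm x_i$ by an independent fair coin.
\end{enumerate}
Let $\bP$ be the product measure on $\Omega=\prod\Omega_i$, and let $\bE$ be its expectation. For $t\in\Omega$ write $\bg=(g_1,\dots,g_m)$ and $t_I=(t_i)_{i\in I}$. We say that $t$ splits at $\fp$ if all $t_i$ do. Put
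$$\spl_\fp(t)=\prod_{i=1}^m\frac{\mathbf 1(t_i\text{ splits at }\fp)}{\bP(t_i\text{ splits at }\fp\mid g_i)}.$$
By Hasse's bound the denominators tend to $1/2$ as $y\to\infty$. We always take $y$ so large that $\spl_\fp\leq3^m$.

Put $K_t=F(\gamma_1,\dots,\gamma_m)$, $R_t=\sum x_i$ and $R^\eps_{t,v}=\sum\eps_ix_{i,v}$. We call $t$ \emph{generic} if $[K_t:F]=2^m$. Then the conjugates of $R_t$ are the $2^m$ signed sums of the $x_i$. If $v\in\Sigma$, or if $t$ splits at $v\in\cP$, the places of $K_t$ over $v$ correspond to the points $R^\eps_{t,v}$.

Given $H>0$ and an integer $l_1\geq1$, we call $s\in\Lambda$ \emph{admissible} if $s/H$ is within $\rho$ of $s_v$ at each infinite $v$, if $s\equiv s_v\bmod W$ for $v\in S$, and if $s\equiv s_\fl\bmod\fl^{l_1}$. For small $\rho$ the zeros of $s$ are close to those of $s_v$ at each infinite place. In particular they are distinct, and they differ from the signed sums of the $x_i$.

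We take $W$ so divisible that the following holds for $v\in S$. The numbers $|\beta_i|_v$, $h_v(x_{i,v})$, $h_v(R^\eps_{t,v})$ and $|s(R^\eps_{t,v})|_v$ do not depend on $t$ or on the admissible $s$. For fixed $s$, $\eps$ and a zero $Q$ of $s$, the values of $h_v$ and $\comp_v$ at $R^\eps_{t,v}-Q$ do not depend on $t$. This is possible because all these functions are locally constant.

\subsection{Configurations}

Let $\fa_t$ be the fractional ideal of $K_t$ generated by the values $s(R_t)$, $s\in\Lambda$. Let $\fb_t(s)$ be the part prime to $\Sigma$ of the integral ideal $s(R_t)\fa_t^{-1}$.

\begin{definition}
Fix an admissible $s$ and an integer $u$. A \emph{label} is a triple $e=(\fp,z,\eta)$, where $\fp\in\cP$, $z\in E(O_F/\fp)$, $s(z)=0$ and $\eta\in\{\pm1\}^m$. Its weight is $\nu(e)=2^{-m}p(\fp)$.

A \emph{configuration} is a tuple $(t,e_1,\dots,e_u)$, with $e_i=(\fp_i,z_i,\eta_i)$, such that
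\begin{enumerate}
\item $t$ is generic, the $\fp_i$ are distinct, and $t$ splits at each of them;
\item $z_i$ is the reduction of $R^{\eta_i}_{t,\fp_i}$;
\item $\fb_t(s)=\fP_1\cdots\fP_u$, where $\fP_i$ is the prime of $K_t$ corresponding to $R^{\eta_i}_{t,\fp_i}$.
\end{enumerate}
\end{definition}

For a measure $\bM$ on configurations, let $\bM(t_J,\bg,e_1,\dots,e_r)$ denote its marginals. Let $\bM_0(t_J,\bg,e_1,\dots,e_r)$ denote the corresponding marginal of the measure
$$\bP(t)\prod_{i=1}^r\nu(e_i)\spl_{\fp_i}(t)$$
on all tuples consisting of $t\in\Omega$ and $r$ labels.

\begin{proposition}\label{prop:equi}
There are integers $u\geq2$ and $l_1$ with the following property. For every $\delta>0$ one can choose $y_0$, $\rho<\delta$, $y$, $H$, an admissible $s$, and a non-negative measure $\bM$ on configurations, symmetric in the labels, such that
$$\sum_{t_J,\bg,e_1,\dots,e_r}\big|(\bM-\bM_0)(t_J,\bg,e_1,\dots,e_r)\big|\leq\delta$$
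whenever $|J|\leq2k$ and $0\leq r\leq2$.
\end{proposition}

\section{The Reduction to Equidistribution}\label{sec:reduction}

Take the objects given by Proposition \ref{prop:equi}. In this section implied constants depend only on the fixed data and on $u$.

Consider indices $\iota=(v,\eps,Q,\cK)$, where $v$ is infinite, $s_v(Q)=0$ and $\cK\in\mathcal B_v$. We call $\iota$ a \emph{top} index if $\cK$ has weight $n$. Let $Q(s)$ be the zero of $s$ close to $Q$. Define functions on $\Omega$ by
$$A_\iota(t)=\cK\big(R^\eps_{t,v}-Q(s)\big)-a_\iota,\qquad A^0_\iota(t)=\cK\Big(\sum\eps_i(o_{i,v}+g_{i,v})-Q\Big)-a_\iota,$$
where the constant $a_\iota$ is chosen so that $\bE A^0_\iota=0$. Then $A_\iota=A^0_\iota+O(\rho)$, and $A^0_\iota$ is a function of $\eps\cdot\bg=\sum\eps_ig_i\in G$.

\begin{lemma}\label{lem:fourier}
If the functions $\varphi_\iota$ on $\Omega$ have order $\leq k$, then $\sum_\iota\bE\varphi_\iota^2\ll\bE\big(\sum_\iota\varphi_\iota A^0_\iota\big)^2$.
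\end{lemma}

\begin{proof}
Write $A^0_\iota=\sum_{\chi\neq1}\hat A_\iota(\chi)\chi(\eps\cdot\bg)$, where $\chi$ runs over characters of $G$. Put $\Phi_\chi=\sum_\iota\varphi_\iota\hat A_\iota(\chi)\chi(\eps\cdot\bg)$. If $\chi'\neq\chi^{\pm1}$, then $\Phi_\chi$ and $\Phi_{\chi'}$ are orthogonal. Indeed, since $m>2k$, each term of $\Phi_\chi\overline{\Phi_{\chi'}}$ depends on some coordinate $t_i$ only through a non-trivial character of $g_i$. As $|G|$ is odd,
$$\bE\Big(\sum_\iota\varphi_\iota A^0_\iota\Big)^2=\frac12\,\bE\sum_{\chi\neq1}|\Phi_\chi+\Phi_{\bar\chi}|^2.$$
For fixed $t$, the last sum is the mean square over $g'\in G$ of
$$\sum_\iota\varphi_\iota(t)\big(A^0_\iota(\eps\cdot\bg+g')+A^0_\iota(\eps\cdot\bg-g')\big).$$
The functions in parentheses are linearly independent. For one place this is Lemma \ref{lem:arch}, and functions belonging to different places are orthogonal. There are finitely many $\bg$, so the mean square is $\gg\sum_\iota\varphi_\iota(t)^2$.
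\end{proof}

Let $T\subset\Omega$ be the set of those $t$ which occur in a configuration. The labels of $t\in T$ are determined up to order. Let $\mathbf 1_e(t)$ indicate that $e$ is one of them. Let $\mathcal W$ be the space of functions on $T$ spanned by the products $\varphi\mathbf 1_e$ and $\varphi A_\iota$, where $\varphi$ has order $\leq k$ and $\iota$ is not a top index.

\begin{proposition}\label{prop:indep}
If $\delta$ is small enough, the functions $A_\iota$ with top indices are linearly independent modulo $\mathcal W$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:equi} gives information only on average, while the coefficients of a relation may be very large on small sets. We first remove such sets.

A \emph{face} $\sigma$ is either a tuple $t_I$ or a pair $(t_I,e)$, where $|I|\leq k$. Its weight $\nu(\sigma)$ is $\bP(t_I)$ or $\bP(t_I)\nu(e)$ respectively. We regard faces as sets of at most $k+1$ elements. A configuration contains boundedly many faces. Let $\err(\sigma)$ be the sum of the terms in Proposition \ref{prop:equi}, over all $J$ and $r$, whose arguments contain $\sigma$. Then $\sum_\sigma\err(\sigma)\ll\delta$.

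Put $\vartheta=\delta^{1/(k+3)}$. By descending induction on the size, call $\sigma$ \emph{bad} if
$$\err(\sigma)+\sum_{\sigma'\supsetneq\sigma,\ \sigma'\text{ bad}}\nu(\sigma')>\vartheta\,\nu(\sigma).$$
The total weight of the bad faces is $\ll\delta\vartheta^{-k-2}=\vartheta$. In particular the empty face is not bad when $\delta$ is small. Call a face \emph{clean} if none of its subfaces, itself included, is bad. For a clean $\sigma$ we claim that
\begin{equation}\label{eq:clean}
\bM(\sigma\text{ occurs})\ll\nu(\sigma),\qquad\bM(\sigma\text{ and some bad face occur})\ll\vartheta\,\nu(\sigma).
\end{equation}
For the second estimate, sum over the bad faces $\sigma'$. In both estimates we may replace $\bM$ by $\bM_0$ at the cost $O(\err(\sigma))=O(\vartheta\nu(\sigma))$. The $\bM_0$-mass of $\sigma\cup\sigma'$ is $\ll\nu(\sigma)\nu(\sigma')/\nu(\sigma\cap\sigma')$. The face $\sigma\cap\sigma'$ is not bad, so the bad $\sigma'$ with a given intersection have total weight at most $\vartheta\nu(\sigma\cap\sigma')$. This proves \eqref{eq:clean}.

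Now suppose that there is a relation. It says that a function
$$\Phi=\sum_\iota\varphi_\iota(t)A_\iota(t)+\sum_{i=1}^u\psi(t,e_i)$$
vanishes on all configurations. Here $\varphi_\iota=\sum_{|I|\leq k}\varphi_{\iota,I}(t_I)$ and $\psi=\sum_{|I|\leq k}\psi_I(t_I,e)$. For top indices only the terms with $I=\emptyset$ are present, and these constants are not all zero. Put $c_\sigma=(\varphi_{\iota,I}(t_I))_\iota$ for $\sigma=t_I$, and $c_\sigma=\psi_I(t_I,e)$ for $\sigma=(t_I,e)$. Let $\|c\|^2=\sum_\sigma\nu(\sigma)|c_\sigma|^2$.

Consider all systems $c$ with the same terms for the top indices, such that $\Phi$ vanishes on the configurations containing no bad face. Choose one of minimal norm. Then $\|c\|>0$, and $c_\sigma=0$ unless $\sigma$ is clean.

By \eqref{eq:clean} we have $\int\Phi^2d\bM\ll\vartheta\|c\|^2$. Let $\Phi^0$ be obtained from $\Phi$ by replacing $A_\iota$ with $A^0_\iota$. Since $\rho<\delta$, also $\int(\Phi^0)^2d\bM\ll\vartheta\|c\|^2$. Expand this square. Each term involves only $\bg$ and two faces. Using $2|c_\sigma||c_{\sigma'}|\leq|c_\sigma|^2+|c_{\sigma'}|^2$, we may replace the marginals of $\bM$ by those of $\bM_0$, with an error $\ll\sum_\sigma|c_\sigma|^2\err(\sigma)\leq\vartheta\|c\|^2$.

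After this replacement the mixed terms $\bE[\varphi_{\iota,I}A^0_\iota\psi_{I'}\spl_\fp]$ vanish. To see this, average over a coordinate outside $I\cup I'$: its factor in $\spl_\fp$ has mean $1$ on each type, and $A^0_\iota$ has mean zero over the types. We are left with
$$\bE\Big(\sum_\iota\varphi_\iota A^0_\iota\Big)^2+u\sum_e\nu(e)\bE\big[\spl_\fp\psi(t,e)^2\big]+u(u-1)\bE\Big(\sum_e\nu(e)\spl_\fp\psi(t,e)\Big)^2\ll\vartheta\|c\|^2,$$
where $\fp$ is the prime of $e$. By Lemma \ref{lem:fourier},
\begin{equation}\label{eq:small}
\sum_\iota\bE\varphi_\iota^2+\sum_e\nu(e)\bE\big[\spl_\fp\psi(t,e)^2\big]\ll\vartheta\|c\|^2.
\end{equation}

On a product of probability spaces, a function of order $\leq k$ is an orthogonal sum of functions of $t_I$, $|I|\leq k$. This is Hoeffding's decomposition \cite{Ho}. Decompose $\varphi_\iota$ in this way for the measure $\bP$. Decompose $\psi(\cdot,e)$ for the product measure $\spl_\fp\bP$, and extend its components by zero. The new system $c'$ has the same terms for the top indices and gives the same $\Phi$ on all configurations. The non-zero factors of $\spl_\fp$ are at least $1$, so $\|c'\|^2$ is at most the left side of \eqref{eq:small}. For small $\vartheta$ this contradicts minimality.
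\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:indep} there is a function $w\colon T\to\R$, orthogonal to $\mathcal W$ for the counting measure, with arbitrarily prescribed sums $\sum_tw(t)A_\iota(t)$ for the top indices. Since $\sum_e\mathbf 1_e=u$, it is orthogonal to all functions of order $\leq k$. Put
$$\xi=\sum_{t\in T}w(t)\sum_R\sum_Q[R-Q],$$
where $R$ runs over the conjugates of $R_t$ and $Q$ over the zeros of $s$. This divisor is Galois invariant, and its points have degree at most $2^mD=3\cdot2^{4n+11}$. Its regulator can be any element of $\cH_n(E/F)$. It remains to check Definition \ref{def:A}.

Fix an embedding $\bar F\to\bar F_v$. Where $x_{i,v}$ has not yet been defined, choose it among $\pm x_i$ as a function of $t_i$. For fixed $\eps$ and $Q$, the tensor $(R^\eps_{t,v}-Q)^j$ is a vector-valued function of $t$ of order $\leq j$. This gives condition 1. It gives condition 3, and condition 2 at the infinite places, because $h_v$ is a combination of $1$ and $\cK_{1,1}$. It also gives conditions 2 and 4 for $v\in S$, where the local functions do not depend on $t$.

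Let $v=\fp\notin\Sigma$. Put $R=R^\eps_{t,v}$, and let $\fP$ be the corresponding prime of $K_t$. Since $s$ is integral, intersecting its divisor with $R$ on the smooth model gives
$$0\leq\sum_Qh_v(R-Q)\leq Dh_v(R)-\log|s(R)|_v,$$
and each term of the sum is non-negative. The right side is $\log N\fp$ if $\fP\mid\fb_t(s)$, and $0$ otherwise. We have $h_v(P+P')\geq\min(h_v(P),h_v(P'))$. Also $h_v(R-R')\geq\log N\fp$ for points of $E(F_\fp)$ with the same reduction. So, when $\fP\mid\fb_t(s)$, the number $h_v(R-Q)$ depends only on $Q$ and on the reduction of $R$. Therefore $t\mapsto h_v(R^\eps_{t,v}-Q)$ is a linear combination of the functions $\mathbf 1_e$ on $T$. Condition 2 at $v$ follows.

Finally let $v=\fl$. By the choice of $s_\fl$, the function $h_\fl(R^\eps_{t,\fl}-Q)$ is zero except for one pair $(\eps,Q)$, which does not depend on $t$. Apply \eqref{eq:neron} to the points $R-Q$. Its right side has order $\leq2$ in $t$, because $\hat h$ is quadratic. Multiply by $w(t)\varphi(t)$, where $\varphi$ has order $\leq n$, and sum over $t$. The right side and all terms with $v\neq\fl$ give zero. Hence so does the single term at $\fl$. This is condition 2 at $\fl$.
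\end{proof}

\section{The Estimates for Hecke Characters}\label{sec:characters}

Fix $C\geq1$. In this section a \emph{field} is a multiquadratic extension $K/F$ of degree at most $2^m$ with $|\operatorname{disc}K|\leq y^C$. Its \emph{characters} are the unitary idele class characters $\chi$ whose conductor has norm at most $y^C$. At an infinite place $\chi$ has the form $(z/|z|)^a|z|^{ib}$, and $\|\chi_\infty\|$ denotes the maximum of $|a|+|b|$ over these places. The \emph{class} of $\chi$ is the set of its twists $\chi|\cdot|^{i\tau}$, $\tau\in\R$. We call $\chi$ a \emph{base change} if $\chi=\chi_0\circ N_{K/F}$.

We use the following standard facts; see \cite[Chapter 5]{IK} and \cite{Mi}.
\begin{itemize}
\item The residue of $\zeta_K$ at $1$ is at most $\cL^{O(1)}$. For $T\geq1$, the characters with $\|\chi_\infty\|\leq T$ lie in at most $(yT)^{O(1)}$ classes.
\item The $L$-function of a Hecke character outside the trivial class is entire. In vertical strips it is bounded by a power of the analytic conductor, uniformly for fields of bounded degree.
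\item The Siegel--Walfisz theorem holds over the fixed field $F$. That is, let $A$ be fixed, and let the norm of the conductor of $\chi_0$ and $\|\chi_{0,\infty}\|$ be at most $\cL^A$. Then $\sum_{\fp\in\cP}p(\fp)\chi_0(\fp)=O(\cL^{-A})$, unless $\chi_0=|\cdot|^{i\tau}$. In that case the sum is $\mu_0(\tau)+O(\cL^{-A})$, where
$$\mu_0(\tau)=y^{-i\tau}\,\frac1\lambda\int_0^\lambda e^{-i\tau x}dx.$$
\end{itemize}

Put $a_\chi(\fp)=\sum_{\fP\mid\fp}\chi(\fP)$ if $\fp$ splits completely in $K$ and $\chi$ is unramified above $\fp$. Otherwise put $a_\chi(\fp)=0$. Extend $a_\chi$ multiplicatively to the squarefree ideals of $O_F$. Define
$$\mu(\chi)=\sum_{\fp\in\cP}p(\fp)a_\chi(\fp),\qquad\mu^*(\chi)=|\mu(\chi)|+y^{-1/3}.$$
For $j\geq2$, the $j$-th power sum of the numbers $p(\fp)a_\chi(\fp)$ is $\ll(\cL/y)^{j-1}\ll y^{-1/4}\mu^*(\chi)^j$. So Newton's identities give, for fixed $q$,
\begin{equation}\label{eq:newton}
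\sum_{\fp_1,\dots,\fp_q\in\cP\text{ distinct}}\ \prod_{i=1}^qp(\fp_i)a_\chi(\fp_i)=\mu(\chi)^q+O\big(y^{-1/4}\mu^*(\chi)^q\big).
\end{equation}
This remains true if boundedly many primes are excluded on the left.

\begin{lemma}\label{lem:sieve}
There is an integer $q$, depending only on $F$, $m$ and $C$, with the following property. Let $\chi_i$ be characters of fields $K_i$, with $\|\chi_{i,\infty}\|\leq y$. Suppose that either
\begin{enumerate}
\item[(a)] the fields are all equal and the characters lie in distinct classes, or
\item[(b)] there are at most $y$ fields, they are pairwise linearly disjoint over $F$, and no $\chi_i$ is a base change.
\end{enumerate}
Then $\sum_i\mu^*(\chi_i)^{2q}\leq\cL^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\Ind\chi_i$ be the induced representation of the Weil group of $F$. Say that $i$ and $j$ are \emph{linked} if $\Ind\chi_i$ and $\Ind\chi_j\otimes|\cdot|^{i\tau}$ have a common constituent for some $\tau$.

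Each index is linked to boundedly many others. In case (a), linked characters have Galois conjugate classes. In case (b), let $\pi$ be an irreducible constituent of $\Ind\chi_i$. Since $\chi_i$ is not a base change, $\dim\pi>1$. The restriction of $\pi$ to $K_i$ is a sum of characters, so its endomorphism algebra has dimension greater than $1$. The abelian group $\Gal(K_i/F)$ acts on this algebra with one-dimensional invariants. Hence $\pi\otimes\psi\cong\pi$ for some non-trivial character $\psi$ of $\Gal(K_i/F)$. But $\pi$ has at most $(\dim\pi)^2\leq4^m$ self-twists, and disjoint fields give different $\psi$. So the twists of $\pi$ by $|\cdot|^{i\tau}$ occur for at most $4^m$ indices.

Put $M=(yN\fl)^q$, and consider
$$\Theta_{ij}=\sum_\fn a_{\chi_i}(\fn)\overline{a_{\chi_j}(\fn)}\,e^{-N\fn/M}.$$
We always have $\Theta_{ij}\ll M\cL^{O(1)}$, since $|a_\chi(\fp)|\leq2^m$. The corresponding Dirichlet series is the $L$-function of $\Ind\chi_i\otimes\overline{\Ind\chi_j}$, multiplied by an Euler product which converges absolutely and is at most $y^{O(1)}$ when the real part is at least $3/4$. By Mackey's formula, this $L$-function is a product of Hecke $L$-functions of $K_iK_j$. If $i$ and $j$ are not linked, none of their characters is in the trivial class. Shifting the contour then gives $\Theta_{ij}\ll y^{O(1)}M^{3/4}$, with the exponent of $y$ independent of $q$.

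The number of indices is $y^{O(1)}$. So for large $q$ we have $\sum_j|\Theta_{ij}|\ll M\cL^{O(1)}$. By duality,
$$\sum_i\Big|\sum_{N\fn\leq M}b_\fn a_{\chi_i}(\fn)\Big|^2\ll M\cL^{O(1)}\sum_\fn|b_\fn|^2$$
for all complex $b_\fn$. Take the coefficients from the left side of \eqref{eq:newton}. They satisfy $\sum|b_\fn|^2\ll(\cL/y)^q$. By \eqref{eq:newton}, $\mu^*(\chi)^q\ll|\sum b_\fn a_\chi(\fn)|+y^{-q/3}$. The lemma follows when $q$ is large enough.
\end{proof}

\begin{lemma}\label{lem:exceptional}
Fix $A>0$. There are a set $\mathcal Q$ of quadratic extensions of $F$ and a set $\mathcal C$ of ideals of $O_F$ with the following properties.
\begin{enumerate}
\item Both sets have at most $\cL^{O(1)}$ elements. The discriminants and norms of these elements are at most $y^{O(1)}$. For every fixed $A'$ and large $y$, all ideals in $\mathcal C$ have norm greater than $\cL^{A'}$.
\item Let $K$ be a field containing no member of $\mathcal Q$. Let $\fm\subset O_F$ be an ideal of norm at most $y^C$, divisible by all primes ramified in $K$, such that no member of $\mathcal C$ divides $2^{m+2}\fm$. Let $\chi$ be a character of $K$ with conductor dividing $\fm$ and $\|\chi_\infty\|\leq\cL^A$. Then $\mu(\chi)=\mu_0(\tau)+O(\cL^{-A})$ if $\chi=|\cdot|^{i\tau}$, and $\mu(\chi)=O(\cL^{-A})$ if $\chi$ is outside the trivial class.
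\end{enumerate}
\end{lemma}

\begin{proof}
Call a character \emph{large} if $\|\chi_\infty\|\leq\cL^A$ and $|\mu(\chi)|>\cL^{-A}$. Take a maximal family of pairwise linearly disjoint fields, each having a large character which is not a base change. By Lemma \ref{lem:sieve}(b) it has at most $\cL^{O(1)}$ members. Let $\mathcal Q$ be the set of their quadratic subfields.

Let $\mathcal C$ be the set of conductors of the large characters of $F$ outside the trivial class, where we allow conductors of norm up to $y^{C+1}$. Lemma \ref{lem:sieve}(a) bounds the size of $\mathcal C$. The Siegel--Walfisz theorem bounds the norms from below.

Let $K$, $\fm$ and $\chi$ be as in the statement. If $\chi$ is not a base change, it is not large, by maximality of the family. If $\chi=\chi_0\circ N_{K/F}$, then
$$\mu(\chi)=\sum_\psi\mu(\chi_0\psi)+O(\cL/y),$$
where $\psi$ runs over the characters of $\Gal(K/F)$. For $\fp\nmid\fm$, every local unit is the norm of a unit, so $\chi_0\psi$ is unramified. For $\fp\mid\fm$, it is trivial on the $2^m$-th powers of $1+\fm O_\fp$. Hence its conductor divides $2^{m+2}\fm$. So $\chi_0\psi$ is either in the trivial class or not large, and the claim follows.
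\end{proof}

\section{The Equidistribution of Prime Factors}\label{sec:equi}

We now prove Proposition \ref{prop:equi}. In this section $o(1)$ refers to the limit in which first $y\to\infty$, and then $y_0\to\infty$ and $\rho\to0$. Implied constants in estimates involving $y$ may depend on $u$, $y_0$ and $\rho$. The exponents in our bounds for discriminants, conductors and lattice vectors do not. This allows us to choose $u$ large in terms of these exponents. The letter $c$ denotes a small positive constant.

\subsection{The definition of the measure}

Put $l(t)=\ord_\fl s_\fl\big(\sum x_{i,\fl}\big)$. The function $X$ is a coordinate on the residue disc of each $o_{i,\fl}$. So, conditionally on the types and on all coordinates but one, $l(t)$ takes a fixed value $l\geq1$ with probability tending to $(1-1/N\fl)N\fl^{1-l}$. Let $\theta(t)$ be the inverse of this number for $l=l(t)<l_1$, and put $\theta(t)=0$ if $l(t)\geq l_1$.

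For generic $t$, let $\fa_t^\Sigma$ be the part of $\fa_t$ prime to $\Sigma$, and put
$$\mathcal N_t(s)=(N\fa_t^\Sigma)^{-1}\prod_{v\in\Sigma}\prod_\eps|s(R^\eps_{t,v})|_v.$$
This makes sense for $s\in\prod_{v\in\Sigma}V\otimes F_v$. For admissible $s$ it equals $N\fb_t(s)$. At a good prime the largest absolute value of the monomials of $\Lambda$ at a point $R$ is $\exp(Dh_v(R))$. Also $\hat h(R_t)=\sum\hat h(x_i)$, since the signed sums are conjugate. So \eqref{eq:neron} gives
$$\log\mathcal N_t(s)=\sum_{v\in\Sigma}\sum_\eps\big(\log|s(R^\eps_{t,v})|_v-Dh_v(R^\eps_{t,v})\big)+D[K_t:\Q]\sum_i\hat h(x_i).$$

Call $t$ \emph{primitive} if no pair $\alpha_i,\beta_i$ has a common prime factor outside $\Sigma$. In that case $[F:\Q]\hat h(x_i)=\sum_{v\in\Sigma}\big(h_v(x_i)+\frac12\log|\beta_i|_v\big)$. Hence, for a suitable
$$H\asymp y^{u/(2^m[F:\Q])}B^{-mD/2},$$
we have
\begin{equation}\label{eq:norm}
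\log\mathcal N_t(s)=u\log y+b(\bg)-l(t)\lambda+o(1)
\end{equation}
whenever $t$ is generic and primitive, $l(t)<l_1$, and $s$ satisfies the local conditions of admissibility. Here $b\colon G^m\to\R$ depends only on the fixed data, up to an additive constant which is adjusted by the choice of $H$. We arrange that $\min b=(u+1)\lambda$, and we choose $l_1$ with $l_1\lambda>\max b$. By taking $u$ large we make $H$ exceed any prescribed power of $y$.

Let $\kappa_t$ be the residue at $1$ of the zeta function of $K_t$ with the Euler factors over $\Sigma$ removed. We give each configuration the mass
$$\bM(t,e_1,\dots,e_u)=\bP(t)\,\lambda\,\theta(t)\,\kappa_t\,Z^{-u}.$$
We choose an admissible $s$ at random, with probability proportional to $\Psi_\infty(s/H)$. Here $\Psi_\infty$ is a fixed non-zero smooth non-negative function supported in the allowed neighbourhood of $(s_v)_{v\mid\infty}$. It suffices to show that the sum in Proposition \ref{prop:equi} has expectation $o(1)$ for each $J$ and $r$.

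\subsection{Pairs of points}

Fix $J$, $r$ and signs $\eta_1,\dots,\eta_r$. Note that $|J|<m$. Choose distinct primes $\fp_1,\dots,\fp_r\in\cP$ with probability proportional to $\prod p(\fp_i)$. Choose $t$ according to $\bP$, conditioned on splitting at these primes. Let $z_i$ be the reduction of $R^{\eta_i}_{t,\fp_i}$. Finally let $t'$ be a copy of $t$ which is conditionally independent of it, given the primes, $t_J$ and $z_1,\dots,z_r$.

Condition on the primes, the types, and the residues and coins at $\fp_1,\dots,\fp_r$. Then the variables $\alpha_i,\beta_i$ for all $i$, and $\alpha'_i,\beta'_i$ for $i\notin J$, are independent. Each is uniform in a residue class within a region of diameter $\asymp B$. So they are equidistributed, with relative error $O(y^{-2})$, modulo every ideal of norm $\ll y^2$ prime to $\Sigma$ and to the $\fp_i$.

Consider the evaluation map $\pi\colon V\to K_t\times K_{t'}$, $s\mapsto(s(R_t),s(R_{t'}))$. First regard our variables as indeterminates. The $2^{m+1}$ conjugates of $R_t$ and $R_{t'}$ are then distinct, so $\pi$ is surjective by Riemann--Roch. Write $\pi$ and a right inverse as matrices, using the monomial basis of $\Lambda$ and the bases of squarefree monomials in the $\gamma_i$ and in the $\gamma'_i$. Let $\Delta_0$ be a common denominator of their entries over $O_F$. Put
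$$\Delta=\Delta_0^2\prod_{i=1}^m4\gamma_i^2\gamma_i'^2.$$
This is a fixed non-zero polynomial over $O_F$. Now specialize to generic $t,t'$ with $\Delta\neq0$. The number $\prod2\gamma_i^2$ multiplies $O_{K_t}$ into $O_F[\gamma_1,\dots,\gamma_m]$. Therefore
\begin{equation}\label{eq:index}
\Delta\cdot(\fa_t\times\fa_{t'})\subset\pi(\Lambda)\subset\fa_t\times\fa_{t'}.
\end{equation}
The primes ramified in $K_t$ or $K_{t'}$ divide $\Delta$. The norm of $\Delta$ and the discriminants of these fields are at most $y^{O(1)}$. The space $\ker\pi$ is spanned by vectors of $\Lambda$ of length at most $y^{O(1)}$.

\begin{lemma}\label{lem:pairs}
The random pair $(t,t')$ has the following properties.
\begin{enumerate}
\item A given ideal $\ff$ of norm at most $y^{O(1)}$ divides $\Delta$ with probability $\ll N\ff^{-c}+y^{-c}$. The probability that $\Delta=0$ is $\ll y^{-c}$.
\item The probability that $t$ is not generic is $\ll y^{-c}$. So is the probability that $K_t$ contains a given quadratic extension of discriminant at most $y^{O(1)}$.
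\item For fixed $C_1$, the mean of $\mathbf 1(\Delta\neq0)\prod_{\fp\mid\Delta,\,\fp\notin\Sigma}(1+C_1/N\fp)$ is $1+o(1)$.
\item With probability $1-o(1)$, the point $t$ is primitive and no $R^\eps_{t,\fp_i}$ with $\eps\neq\eta_i$ reduces to $z_i$.
\item The probability that two of the $2^{m+1}$ points $R^\eps_{t,v},R^\eps_{t',v}$ are within distance $x$, for some infinite $v$, is $\ll x+y^{-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Only boundedly many primes of $\cP$ divide $\ff$, so we may assume that it is prime to the $\fp_i$. The proportion of zeros of a fixed non-zero polynomial modulo $\ff$ is $\ll N\ff^{-c}$. This settles the case $N\ff\leq y^2$. A larger $\ff$ has either a divisor of norm between $y$ and $y^2$, or a prime divisor of norm greater than $y$. Modulo such a prime each variable takes any given value with probability $\ll y^{-c}$, and we apply the Schwartz--Zippel argument. The same argument treats $\Delta=0$.

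2. In either event some $F(\gamma_i)$ is one of boundedly many fields determined by the other coordinates. Let $\psi$ be the character, possibly trivial, of such a field. If $F(\gamma_i)$ is this field, the sum $\sum_{\fp\in\cP}p(\fp)\psi(\fp)\big(\frac{\gamma_i^2}{\fp}\big)$ is $1-O(\cL/y)$. On the other hand, its mean square is $\ll\cL/y$, by equidistribution modulo $\fp\fp'$ and Hasse's bound.

3. The primes $\fp_i$ contribute a factor $1+O(1/y)$. Expand the rest of the product as a sum over squarefree $\mathfrak d\mid\Delta$. By the divisor bound, the terms with $N\mathfrak d>y$ contribute $O(y^{-1/2})$. For the others, and for large $y_0$ and $y$, the probability of $\mathfrak d\mid\Delta$ is at most $2\prod_{\fp\mid\mathfrak d}(\deg\Delta/N\fp)$. Now use $\sum_{N\fp>y_0}N\fp^{-2}\to0$.

4. A prime $\fp\notin\Sigma$ of norm at most $y$ divides both $\alpha_i$ and $\beta_i$ with probability at most $2N\fp^{-2}$. The number $\beta_i$ has boundedly many larger prime factors, and each divides $\alpha_i$ with probability $\ll y^{-c}$. A coincidence of two signed sums modulo $\fp_i$ confines the reduction of one of the points to at most four values, once the others are given.

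5. Choose a coordinate on which the difference of the two points depends, and fix the others. The corresponding ratio $\alpha_i/\beta_i$ or $\alpha'_i/\beta'_i$ is confined to boundedly many discs of radius $O(x)$.
\end{proof}

\subsection{The second moment}

Let $\bE_s$ denote expectation over $s$, conditioned on $s(z_i)=0$ for $1\leq i\leq r$. Put $e_i=(\fp_i,z_i,\eta_i)$ and
$$\mathcal X_t(s)=\lambda\,\theta(t)\,\kappa_t\,Z^{r-u}\,\#\{(e_{r+1},\dots,e_u) : (t,e_1,\dots,e_u)\text{ is a configuration}\}.$$
Let $U$ be the density of a sum of $u-r$ independent variables uniform on $[0,\lambda]$. It is continuous and bounded by $1/\lambda$. Put
$$\bar{\mathcal X}_t=\lambda\,\theta(t)\,U\Big(b(\bg)-l(t)\lambda-\sum_{i\leq r}\log(N\fp_i/y)\Big).$$

\begin{lemma}\label{lem:moment}
If $u$ is large enough, the mean of $\big|\bE_s[(\mathcal X_t-\bar{\mathcal X}_t)(\mathcal X_{t'}-\bar{\mathcal X}_{t'})]\big|$ over the primes $\fp_i$ and the pairs $(t,t')$ is $o(1)$.
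\end{lemma}

\begin{proof}
We may assume that $\theta(t)\theta(t')\neq0$. We show that $\bE_s[\mathcal X_t\mathcal X_{t'}]-\bar{\mathcal X}_t\bar{\mathcal X}_{t'}$ has mean absolute value $o(1)$. The same argument, with one factor of $K_t\times K_{t'}$ omitted, does this for $\bE_s\mathcal X_t-\bar{\mathcal X}_t$. The lemma then follows, since $\bar{\mathcal X}_t$ is bounded independently of $y$, $y_0$ and $\rho$.

We have $\mathcal X_t\ll\cL^{A_0}$ for some $A_0$. So we may discard any set of pairs of probability $O(\cL^{-2A_0-1})$. By Lemma \ref{lem:pairs} we assume that $t,t'$ are generic, that $\Delta\neq0$, and that the distances in part 5 are at least $\cL^{-2A_0-1}$.

\emph{Step 1: the passage to ideles.} Put $\mathbf K=K_t\times K_{t'}$. Give adelic vector spaces their Tamagawa measures. Let $\Psi=\prod\Psi_v$ be the probability density on $V(\mathbb A_F)$ proportional to $\Psi_\infty(s/H)$ times the indicator of the integrality and congruence conditions, including $s(z_i)=0$. Let $\Phi=\prod\Phi_v$ be the density of its image under $\pi$. Write $\bE_\Psi$ for expectation with respect to $\Psi$.

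Apply Poisson summation on $V$ and along the fibres of $\pi$. The lattices involved contain spanning sets of vectors of length at most $y^{O(1)}$, and $H$ exceeds this bound by a factor $y$ when $u$ is large. So the non-zero frequencies contribute less than any negative power of $y$. The product $\mathcal X_t\mathcal X_{t'}$ depends only on $x=\pi(s)$, and we obtain
$$\bE_s[\mathcal X_t\mathcal X_{t'}]=\sum_{x\in\mathbf K^\times}\Phi(x)\,(\mathcal X_t\mathcal X_{t'})(x)+O(y^{-1}).$$

Let $\fa$ be $\fa_t\times\fa_{t'}$ multiplied, in both factors, by the primes corresponding to $e_1,\dots,e_r$. For an idele $x$ of $\mathbf K$ put
$$\Phi^0(x)=|x|\,\Phi(x)\,\mathbf 1(x\text{ generates }\fa\text{ outside }\Sigma).$$
This is a smooth compactly supported function on the ideles.

Consider first the choices of the remaining labels whose primes do not divide $\Delta$. Let $\fb$ be the product of the $2(u-r)$ corresponding primes of $\mathbf K$, and let $\varpi$ be the product of uniformizers at them. By \eqref{eq:index}, at each of these primes $\Phi_\fp$ is a multiple of the indicator of $\fa_\fp$. So $\sum_{x\in\mathbf K^\times}\Phi^0(x/\varpi)$ is $N\fb$ times the sum of $\Phi(x)$ over those $x$ which generate $\fa\fb$ outside $\Sigma$.

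On ideles use the local measures $dx/|x|$, multiplied outside $\Sigma$ by $(1-1/N\fP)^{-1}$. The norm one idele classes of $K_t$ then have volume $\kappa_t$. Fourier inversion on the idele class group gives
\begin{equation}\label{eq:inversion}
\kappa_t\kappa_{t'}\sum_{x\in\mathbf K^\times}\Phi^0(x/\varpi)=\int I(\boldsymbol\chi)\,\boldsymbol\chi(\varpi)\,d\boldsymbol\chi.
\end{equation}
Here $\boldsymbol\chi=(\chi,\chi')$ runs over pairs of unitary idele class characters, and $d\boldsymbol\chi$ is $d\tau\,d\tau'/4\pi^2$ on each pair of classes. The transform $I=\prod_vI_v$ of $\Phi^0$ has the factors $I_v=\bE_\Psi[\boldsymbol\chi_v(\pi s)]$ for $v\in\Sigma$, and
$$I_\fp=\prod_{\fP\mid\fp}\Big(1-\frac1{N\fP}\Big)^{-1}\bE_\Psi\big[\boldsymbol\chi_\fp(\pi s)\,\mathbf 1(\pi s\text{ generates }\fa_\fp)\big]\qquad(\fp\notin\Sigma).$$

\emph{Step 2: bounds for the transform.} By \eqref{eq:index}, $I(\boldsymbol\chi)=0$ unless both conductors divide $\fm=W\fl^{l_1}\Delta\fp_1\cdots\fp_r$. The product of the factors at the finite places is $\ll\prod_{\fp\mid\fm}(1+O(1/N\fp))\ll\cL$.

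At an infinite place, interpolate by products of fewer than $2^{m+1}$ linear polynomials in $X,Y$. This gives a right inverse of $\pi$ of norm at most $\cL^{A_1}$, for a fixed $A_1$. After scaling by $H$, the density $\Phi_\infty$ is supported in a fixed compact set of invertible elements. Its derivatives of order $j$ have $L^1$-norm $\ll\cL^{jA_1}$. Integration by parts gives, for every $j$,
\begin{equation}\label{eq:decay}
|I(\boldsymbol\chi)|\ll_j\cL\,\big(1+\|\boldsymbol\chi_\infty\|/\cL^{A_1}\big)^{-j}.
\end{equation}
So the characters with $\|\boldsymbol\chi_\infty\|>y$ contribute less than any negative power of $y$ to our integrals. On each pair of classes $\int|I|\ll\cL^{2A_1+1}$. By Lemma \ref{lem:sieve}(a), for some $A_2\geq2A_1+1$,
\begin{equation}\label{eq:total}
\int|I(\boldsymbol\chi)|\,\mu^*(\chi)^{2q}\mu^*(\chi')^{2q}\,d\boldsymbol\chi\ll\cL^{A_2}.
\end{equation}
By \eqref{eq:decay}, the part of this integral with $\|\boldsymbol\chi_\infty\|>\cL^{A_1+1}$ tends to $0$. We take $u$ larger than $2q+2$ plus the largest possible number of primes of $\cP$ dividing $\Delta$. That number is bounded independently of $u$.

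Sum \eqref{eq:inversion} over the labels, using $Z^{-1}/N\fp=p(\fp)$. By \eqref{eq:newton} and \eqref{eq:total} we obtain
\begin{equation}\label{eq:expansion}
\bE_s[\mathcal X_t\mathcal X_{t'}]=\lambda^2\theta(t)\theta(t')\int I(\boldsymbol\chi)\,\mu(\chi)^{u-r}\mu(\chi')^{u-r}\,d\boldsymbol\chi+o(1),
\end{equation}
provided that the omitted labels are negligible. To check this, fix the remaining prime factors which lie over divisors of $\Delta$, and include them in $\fa$. There are boundedly many ways to do so. Each such factor has weight $Z^{-1}\ll\cL$. At a prime $\fp$ below one of them $I_\fp\ll1/y$, because $s$ must satisfy a non-trivial linear condition modulo $\fp$. At least $2q$ free labels remain on each side. So the bounds leading to \eqref{eq:total} show that these terms contribute $\ll\cL^{O(1)}/y$.

\emph{Step 3: the main term.} Apply Lemma \ref{lem:exceptional} with $A=A_2+1$. By parts 1 and 2 of Lemma \ref{lem:pairs}, its hypotheses hold for $K_t$, $K_{t'}$ and $\fm$, except with probability smaller than any negative power of $\cL$. We discard the exceptions. Since $u-r>2q$, it follows from \eqref{eq:total} that all pairs of classes except the trivial one contribute $o(1)$ to \eqref{eq:expansion}. On the trivial pair we may replace $\mu$ by $\mu_0$.

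For $\boldsymbol\chi=(|\cdot|^{i\tau},|\cdot|^{i\tau'})$ we have
$$I(\boldsymbol\chi)=\mathfrak S\cdot\bE_\Psi\Big[\Big(\frac{\mathcal N_t(s)}{N(\fp_1\cdots\fp_r)}\Big)^{i\tau}\Big(\frac{\mathcal N_{t'}(s)}{N(\fp_1\cdots\fp_r)}\Big)^{i\tau'}\Big],\qquad\mathfrak S=\prod_{\fp\notin\Sigma}I_\fp(1).$$
Fourier inversion in $\tau$ and $\tau'$ now gives $\bE_s[\mathcal X_t\mathcal X_{t'}]=\mathfrak S\,\bE_\Psi[\tilde{\mathcal X}_t\tilde{\mathcal X}_{t'}]+o(1)$, where
$$\tilde{\mathcal X}_t(s)=\lambda\,\theta(t)\,U\Big(\log\mathcal N_t(s)-u\log y-\sum_{i\leq r}\log(N\fp_i/y)\Big).$$
This function is bounded independently of $y$, $y_0$ and $\rho$. By \eqref{eq:norm}, it equals $\bar{\mathcal X}_t+o(1)$ when $t$ is primitive, which happens with probability $1-o(1)$.

It remains to show that $|\mathfrak S-1|$ has mean $o(1)$. Let $\fp\notin\Sigma$ differ from the $\fp_i$. If $\fp\nmid\Delta$, then $I_\fp(1)=1$ by \eqref{eq:index}. If $\fp\mid\Delta$, then $|I_\fp(1)-1|\leq C_1/N\fp$ with $C_1$ depending only on $m$, because each $\fP\mid\fp$ excludes a proper subspace of $\Lambda/\fp\Lambda$.

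At $\fp_i$ we always have $0\leq I_{\fp_i}(1)\leq1+O(1/y)$. Suppose that part 4 of Lemma \ref{lem:pairs} applies to both $t$ and $t'$. Given $s(z_i)=0$, the valuations at the two distinguished primes exceed $1$ with probability $O(1/y)$. Since $\mathcal O(D[0])$ separates points, the other valuations over $\fp_i$ are positive with probability $O(1/y)$. So then $I_{\fp_i}(1)=1+O(1/y)$. Parts 3 and 4 of Lemma \ref{lem:pairs} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
For labels with distinct primes,
\begin{equation}\label{eq:marginal}
\bM(t_J,\bg,e_1,\dots,e_r)=\prod_{i\leq r}\big(p(\fp_i)N\fp_i\big)\sum_t\bP(t)\,\mathcal X_t(s).
\end{equation}
The sum is over those $t$ which split at the $\fp_i$ and have the given $t_J$, $\bg$ and $z_1,\dots,z_r$.

Fix $\bg_0\in G^m$. Consider the conditional mean of $\mathbf 1(\bg=\bg_0)(\mathcal X_t(s)-\bar{\mathcal X}_t)$ over $t$, given the primes, $t_J$ and the $z_i$. By Lemma \ref{lem:moment}, its square has mean $o(1)$ over $s$ and these data. Hence so has its absolute value. Now the triples $(\fp_i,z_i,\eta_i)$ are labels for the random $s$ with probability $(1+o(1))\prod N\fp_i^{-1}$. This cancels the factors $N\fp_i$ in \eqref{eq:marginal}. Therefore replacing $\mathcal X_t$ by $\bar{\mathcal X}_t$ in \eqref{eq:marginal} causes errors whose absolute values have a sum of expectation $o(1)$.

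We evaluate the resulting expression. Given $t_J$ and $\bg$, the residues of the other coordinates modulo $\fl^{l_1},\fp_1,\dots,\fp_r$ are asymptotically independent. By our choice of $b$ and $l_1$, the mean of $\bar{\mathcal X}_t$ over the residues modulo $\fl^{l_1}$ is
$$\lambda\sum_{l\in\Z}U\Big(b(\bg)-l\lambda-\sum_{i\leq r}\log(N\fp_i/y)\Big)=1.$$
The coordinates outside $J$ split at $\fp_i$ with probability $2^{|J|-m}+o(1)$. When $t$ splits, $z_i$ is uniform on $E(O_F/\fp_i)$ up to $o(1)$ in total variation. This group has $(1+o(1))N\fp_i$ elements. So, again up to errors of expected sum $o(1)$, the marginal \eqref{eq:marginal} equals
$$\bP(t_J,\bg)\prod_{i\leq r}\nu(e_i)\,2^{|J|}\,\mathbf 1(t_J\text{ splits at }\fp_i).$$
This is $(1+o(1))\bM_0(t_J,\bg,e_1,\dots,e_r)$, and the expected total mass of $\bM_0$ is bounded.

Finally let $r=2$ and $\fp_1=\fp_2$. Here the marginal of $\bM$ is zero. The number of zeros of $s$ in $E(O_F/\fp)$ has bounded second moment, since $\mathcal O(D[0])$ separates points. So the expected mass of these terms of $\bM_0$ is $\ll\sum p(\fp)^2=o(1)$.

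There are boundedly many choices of $J$ and $r$. Hence, for suitable $y_0$, $\rho$ and $y$, one admissible $s$ satisfies all the required inequalities.
\end{proof}

\end{document}
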